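\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{obs}[teo]{Remark}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\overset{\cT}{\longrightarrow}}

\numberwithin{equation}{section}

\begin{document}

\title{Stability of gas measures through sequential thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez, Groisman and Saglietti proved that, under a diluteness condition: (1) a gas model and its perturbations and discretizations each have a single infinite-volume measure; (2) the perturbed measures converge to the unperturbed one, and (3) they can be coupled so that, in every bounded window, the samples eventually agree up to the discretization map. We give a short, self-contained proof of their theorem, under the same condition and for the same class of not necessarily Gibbsian models. It uses neither dynamics nor percolation. Each finite-volume measure is sampled by thinning one Poisson process from left to right, and the thinning thresholds satisfy a recursion which the diluteness condition makes contractive.
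\end{abstract}

\maketitle

\section{Introduction}

A continuum gas is seldom handled exactly. It is simulated on a grid, or its parameters are known only approximately, and one needs to know that this has little effect on the equilibrium measure. Fern\'andez, Groisman and Saglietti \cite{FGS} established this at low density for a class of models containing lattice gases, continuum gases and contour ensembles. Their main result \cite[Theorem~3.4]{FGS}, restated below as Theorem~\ref{main}, makes two kinds of assertions.

\begin{description}
\item[Uniqueness] The target model and each of its approximations have exactly one infinite-volume measure.
\item[Stability] These measures converge to that of the target. Moreover, they can be realized together so that, in any bounded window, every sufficiently fine approximation shows exactly the discretized sample of the target.
\end{description}

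The original proof rests on the ancestor algorithm of \cite{FFG1,FFG2}. One constructs a birth-and-death process out of space-time cylinders, shows that the clans of ancestors are finite, identifies each finite-volume measure as the only invariant measure of a finite-volume dynamics, and passes to infinite volume. These steps are imported in \cite{FGS} from the thesis \cite{S}. Stability is then proved by comparing clans.

In this paper we replace all of them with one inequality. Consider the one-point density of a finite gas, given the configuration in a region already explored. It plays two roles. First, it is the threshold with which a Poisson process must be thinned, point after point, to sample the gas. Second, its value at a particle is the mean Boltzmann factor for inserting that particle, and to compute this mean it suffices to sample the interaction range of the particle. The densities therefore satisfy a closed recursion. If $c$ is the largest asymptotic discrepancy between the densities of two sequences of gases with the same limiting interaction, the recursion gives
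$$
c\le \alpha c,
$$
where $\alpha<1$ is the diluteness coefficient. Hence $c=0$. Some comments on this argument:

\begin{itemize}
\item The same inequality yields existence, uniqueness and stability, and the thinning is itself the required coupling.
\item Beyond basic measure theory and Poisson calculus, it takes nothing from the literature. In particular, no result of \cite{FGS} or \cite{S} is used.
\item It makes explicit a tacit convention of \cite{FGS}: a forbidden configuration remains forbidden when particles are added. The theorem is false without this convention (Remark~\ref{hered}).
\item The ancestor algorithm also gives a perfect simulation scheme. This is not part of the theorem, and we do not recover it.
\end{itemize}

The ingredients have precedents. Sequential thinning of Gibbs processes is due to Hofer-Temmel \cite{HT} and Hofer-Temmel and Houdebert \cite{HTH}. Last and Otto \cite{LO} proved it in general spaces and recast it as a Poisson embedding in the sense of \cite{BM}. Our Lemma~\ref{thin} is a version of their result, which we prove for completeness. In this line of work (see also \cite{B,BL}) the thinning is used to build a disagreement coupling, and uniqueness comes from the absence of percolation. Contractive recursions for one-point densities were developed for repulsive pair potentials by Michelen and Perkins \cite{MP1,MP2}, following Weitz \cite{W}, and were extended to other potentials in \cite{He,HPP}. The idea of resolving a site by recursively sampling its neighbors one at a time underlies the algorithm of Anand and Jerrum \cite{AJ} for spin systems, and our recursion is a continuum counterpart of it. For pair potentials, better uniqueness conditions than the one considered here are known \cite{BGP,BL,MP2}. What we add is the observation that the thinning thresholds contract under exactly the condition of \cite{FGS}, with no underlying potential, and that this proves the whole theorem.

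Sections~\ref{sec:setup} and~\ref{sec:main} recall the definitions and the statement. Section~\ref{sec:thin} contains the thinning and the contraction, and Section~\ref{sec:proof} deduces the theorem.

\section{The basic setup}\label{sec:setup}

The definitions in this section are those of \cite[Section~2]{FGS}, in lighter notation.

\subsection{Configuration space}

Let $S$ and $G$ be locally compact complete separable metric spaces. The points $\gamma$ of $X=S\times G$ are called \emph{particles}. A \emph{volume} is a relatively compact Borel set $\Lambda\subseteq S$. The configuration space $\cN$ consists of the counting measures on $X$ that are finite on $\Lambda\times G$ for every volume $\Lambda$. It carries the vague topology, generated by the integrals of continuous functions of compact support, and its Borel $\sigma$-algebra is generated by the counting variables.

We write $\eta+\gamma$ for $\eta+\delta_\gamma$, $\eta_B$ for the restriction of $\eta$ to $B\subseteq X$, and $\eta_\Lambda$ for $\eta_{\Lambda\times G}$. A map acts on a configuration by moving each of its points. A measurable function of $\eta$ is \emph{local} if it depends only on $\eta_\Lambda$ for some volume $\Lambda$. Probability measures on $\cN$ converge \emph{locally} if their integrals of bounded local functions converge. The Poisson law of intensity $\nu$ is denoted by $\pi^\nu$.

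\subsection{Gas models}

A \emph{Hamiltonian prescription} $H$ gives, for each volume $\Lambda$ and $\eta\in\cN$, a $(-\infty,+\infty]$-valued function $H_{\Lambda|\eta}$ of the configurations in $\Lambda\times G$. The \emph{energy leap} of $\gamma\in\Lambda\times G$ is
$$
\Delta E_{\Lambda|\eta}(\gamma)=H_{\Lambda|\eta}(\eta_\Lambda+\gamma)-H_{\Lambda|\eta}(\eta_\Lambda),
$$
read as $+\infty$ if $H_{\Lambda|\eta}(\eta_\Lambda)=+\infty$. The \emph{interaction range} $I(\gamma)$ is the set of particles $\tilde\gamma$ such that $\Delta E_{\Lambda|\eta+\tilde\gamma}(\gamma)\ne\Delta E_{\Lambda|\eta}(\gamma)$ for some $\Lambda$ and $\eta$. We put $I(B)=\bigcup_{\gamma\in B}I(\gamma)$.

\begin{defi}\label{gas}
A measure $\nu$ on $X$ and a prescription $H$ form a \emph{gas model} if, for all $\Lambda$, $\eta$ and $\gamma$:
\begin{enumerate}
\item[(G1)] $\nu(\Lambda\times G)<\infty$.
\item[(G2)] $H_{\Lambda|\eta}(\emptyset)<\infty$.
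\item[(G3)] The limit $\Delta E_\eta(\gamma)=\lim_{\Lambda\nearrow S}\Delta E_{\Lambda|\eta}(\gamma)$ exists.
\item[(G4)] The infimum of all the energy leaps is a real number.
\item[(G5)] $I(B)$ is measurable for Borel $B$, and $\nu(I(\Lambda\times G))<\infty$.
\item[(G6)] $H_{\Lambda|\eta}(\sigma)$ is a jointly measurable function of $\sigma$ and of the restriction of $\eta$ to $I(\Lambda\times G)\setminus(\Lambda\times G)$, and $\Delta E_\eta(\gamma)$ is a measurable function of $\eta_{I(\gamma)}$.
\end{enumerate}
\end{defi}

Hamiltonians are understood to be \emph{hereditary}: if $H_{\Lambda|\eta}(\sigma)=+\infty$ then $H_{\Lambda|\eta}(\sigma+\gamma)=+\infty$. Consequently, for $\gamma,\tilde\gamma\in\Lambda\times G$,
\begin{align}
H_{\Lambda|\eta}(\eta_\Lambda+\gamma)&=H_{\Lambda|\eta}(\eta_\Lambda)+\Delta E_{\Lambda|\eta}(\gamma),\label{leap}\\
\Delta E_{\Lambda|\eta}(\gamma)+\Delta E_{\Lambda|\eta+\gamma}(\tilde\gamma)&=\Delta E_{\Lambda|\eta}(\tilde\gamma)+\Delta E_{\Lambda|\eta+\tilde\gamma}(\gamma).\label{swap}
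\end{align}
In the hard-core examples of \cite{FGS} the leaps are computed directly from a potential, which alters them on forbidden configurations. Those leaps also satisfy \eqref{leap} and \eqref{swap}, and our proof applies to either choice.

\begin{defi}
The \emph{gas kernel} $\mu_{\Lambda|\eta}$ is the law of $\sigma+\eta_{\Lambda^c}$, where $\sigma$ has density proportional to $e^{-H_{\Lambda|\eta}}$ with respect to the Poisson law of intensity $\nu$ on $\Lambda\times G$. A configuration $\eta$ has \emph{finite interaction range} if $\eta(I(\Lambda\times G))<\infty$ for every volume $\Lambda$. A \emph{gas measure} is a local limit of $\mu_{\Lambda_n|\eta}$, for such an $\eta$ and volumes $\Lambda_n\nearrow S$.
\end{defi}

No consistency between the kernels of different volumes is assumed.

\subsection{Approximation families}

\begin{defi}\label{approx}
Measurable maps $D_\eps:X\to X$, $\eps\ge0$, form an \emph{approximation family} if:
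\begin{enumerate}
\item[i.] For every relatively compact Borel set $B$ and $\delta>0$, the sets $\bigcup_{\eps\le\delta}D_\eps^{-1}(B)$ and $\bigcup_{\eps\le\delta}D_\eps(B)$ are relatively compact.
\item[ii.] $D_\eps$ moves no particle by more than $a(\eps)$, where $\lim_{\eps\to0^+}a(\eps)=a(0)=0$.
\end{enumerate}
\end{defi}

\section{Main result}\label{sec:main}

\begin{defi}
An event $N\subseteq\cN$ is \emph{dynamically negligible} for $\nu$ if it is a countable union of local events, is closed under the addition of particles, and satisfies $\pi^\nu(N)=0$.
\end{defi}

Below, a superscript $\eps$ marks the objects attached to the model $(\nu^\eps,H^\eps)$.

\begin{teo}[{\cite[Theorem~3.4]{FGS}}]\label{main}
Consider an approximation family $(D_\eps)_{\eps\ge0}$ and gas models $(\nu^\eps,H^\eps)_{\eps\ge0}$ with the following properties.
\begin{enumerate}
\item[i.] $\nu^\eps=\nu^0\circ D_\eps^{-1}$ for all $\eps$.
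\item[ii.] For some event $N$ that is dynamically negligible for $\nu^0$,
$$
\lim_{\eps\to0^+}\Delta E^\eps_{D_\eps\eta}(D_\eps\gamma)=\Delta E^0_\eta(\gamma)\qquad\text{whenever }\eta+\gamma\notin N.
$$
\item[iii.] $\Delta E:=\inf\Delta E^\eps_{\Lambda|D_\eps\eta}(D_\eps\gamma)>-\infty$, where the infimum is over all $\eps\ge0$, $\Lambda$, $\eta$ and $\gamma\in\Lambda\times G$ for which the leap is defined.
\item[iv.] There are Borel sets $V(\gamma)\supseteq\bigcup_{\eps\ge0}D_\eps^{-1}(I^\eps(D_\eps\gamma))$ and a measurable function $q:X\to[1,\infty)$ such that
$$
\alpha:=\sup_{\gamma\in X}\frac{e^{-\Delta E}}{q(\gamma)}\int_{V(\gamma)}q\,d\nu^0<1.
$$
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] For every $\eps\ge0$ there is one and only one gas measure $\mu^\eps$ of $(\nu^\eps,H^\eps)$.
\item[(b)] $\mu^\eps\to\mu^0$ weakly as $\eps\to0^+$.
\item[(c)] There are random configurations $\cZ^\eps$ with laws $\mu^\eps$, defined on one probability space, such that almost surely every relatively compact Borel set $B\subseteq X$ has a random $\eps_B>0$ with
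\begin{equation}\label{couple}
\cZ^\eps_B=D_\eps\bigl(\cZ^0_{D_\eps^{-1}(B)}\bigr)\qquad\text{for all }\eps\le\eps_B.
\end{equation}
In particular, $\cZ^\eps\to\cZ^0$ vaguely, almost surely.
\end{enumerate}
\end{teo}

\begin{obs}\label{hered}
Heredity is not listed among the axioms of \cite{FGS}. It holds in all the models defined there, and it is needed there to identify the gas kernels with invariant measures of the dynamics. It cannot be dropped. Let $X$ be a single point of mass $1/2$, so that a configuration is an integer $k\ge0$. Let $H^0(k)=0$ for $k\in\{0,1\}$, let $H^\eps(k)=0$ for $k\in\{0,1,3\}$ when $\eps>0$, and let all other values be $+\infty$. These models all have the same leaps, and (i)--(iv) hold with $\alpha=1/2$. Yet $\mu^0(\{3\})=0$, while $\mu^\eps(\{3\})=1/73$ for every $\eps>0$.
\end{obs}

\section{The sequential thinning}\label{sec:thin}

In this section particles are points of an interval $J=[0,L)$, $L\le\infty$, with Lebesgue measure as intensity. Section~\ref{sec:proof} reduces every model to this case. Let $\Gamma$ be the space of finite counting measures on $J$; those without multiple points are identified with sets. Let $d\sigma$ be the measure on $\Gamma$ that gives mass one to $\emptyset$ and equals $dy_1\cdots dy_k$ on the configurations $\{y_1<\dots<y_k\}$. We fix the following data:
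\begin{itemize}
\item Constants $z>0$ and $\alpha<1$, Borel sets $U(x)\subseteq J$ and a measurable function $Q:J\to[1,\infty)$ such that
\begin{equation}\label{dilute}
z\int_{U(x)}Q(y)\,dy\le\alpha\,Q(x)\qquad\text{for all }x\in J.
\end{equation}
\item A measurable class $\cT\subseteq\Gamma$ that contains $\emptyset$, is closed under the removal of points, and is such that $\tau\in\cT$ implies $\tau+\sigma\in\cT$ for almost every $\sigma$.
\end{itemize}
The class $\cT$ serves only to avoid the event $N$, and on a first reading one may take $\cT=\Gamma$. A pair $(x,\tau)\in J\times\Gamma$ is \emph{typical} if $\tau+x\in\cT$. We write $f_n\tto f$ if, on the set of typical pairs, the functions $f_n$ are uniformly bounded and converge pointwise to $f$.

\subsection{Thinning rules}

Let $\Pi$ be a Poisson process of unit intensity on $J\times[0,\infty)$. It is our only source of randomness. The Mecke formula \cite[Theorem~4.4]{LP} states that, for measurable $F\ge0$,
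$$
\E\sum_{\substack{v_1,\dots,v_k\in\Pi\\ \text{distinct}}}F(v_1,\dots,v_k,\Pi)=\int\E\,F\bigl(v_1,\dots,v_k,\Pi\cup\{v_1,\dots,v_k\}\bigr)\,dv_1\cdots dv_k.
$$
The abscissae of the points of $\Pi$ in a bounded rectangle have a density with respect to $d\sigma$. Hence, for each $\tau\in\cT$, almost surely
\begin{equation}\label{typ}
\tau+\sigma\in\cT\quad\text{for every finite set $\sigma$ of abscissae of $\Pi$.}
\end{equation}

\begin{defi}
A \emph{rule} is a bounded measurable function $p:J\times\Gamma\to[0,\infty)$. Its \emph{thinning} $\xi=\xi[p]\subseteq J$ is obtained by visiting the points $(y,u)\in\Pi$ with $u\le\sup p$ from left to right, and keeping $y$ if $u<p(y,\xi_{<y})$. Here $\xi_{<y}=\xi\cap[0,y)$ is the set of points already kept.
\end{defi}

Each visited point has finitely many predecessors, so the thinning is well defined. Note that $\xi_{<y}$ depends only on the points of $\Pi$ to the left of $y$. The next lemma uses the absence of ties in the same way as \cite[Lemma~6.2]{FGS}.

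\begin{lema}\label{agree}
Let $p_i\tto p$ be rules, where $i\to\infty$ in $\N$ or $i\to0^+$ in $\R$, and let $C\subseteq J$ have finite measure. Then, almost surely, $\xi[p_i]\cap C=\xi[p]\cap C$ eventually.
\end{lema}

\begin{proof}
Write $\xi=\xi[p]$, and let $M$ bound all the rules on typical pairs. By \eqref{typ} with $\tau=\emptyset$, almost surely none of them keeps a point of height $u>M$. By the Mecke formula, almost surely no $(y,u)\in\Pi$ has $u=p(y,\xi_{<y})$. Now go through the points $(y,u)$ with $u\le M$ from left to right. If the earlier decisions of $p_i$ eventually agree with those of $p$, then so does the decision at $y$, because $p_i(y,\xi_{<y})\to p(y,\xi_{<y})\ne u$. Finitely many such steps exhaust the points with $y\in C$.
\end{proof}

\subsection{Finite gases as thinnings}

\begin{defi}
A \emph{rate} is a rule $b$ such that
\begin{align}
b(x,\tau)\,b(y,\tau+x)&=b(y,\tau)\,b(x,\tau+y)&&\text{for all }x,y,\tau,\label{cocycle}\\
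b(x,\tau+y)&=b(x,\tau)&&\text{whenever }y\notin U(x).\label{local}
\end{align}
It is \emph{finite} if $b(x,\cdot)=0$ for all $x$ outside a set of finite measure, and \emph{dilute} if $b\le z$ on typical pairs.
\end{defi}

One should think of $b(x,\tau)$ as the Boltzmann factor for adding $x$ to $\tau$. For $\sigma=y_1+\dots+y_k$ put $b(\sigma,\tau)=\prod_{i=1}^k b(y_i,\tau+y_1+\dots+y_{i-1})$. By \eqref{cocycle} the order of the points is irrelevant, so
\begin{equation}\label{chain}
b(\sigma+\sigma',\tau)=b(\sigma,\tau)\,b(\sigma',\tau+\sigma).
\end{equation}
For a finite rate, the gas in a Borel set $B\subseteq J$ in the presence of $\tau\in\Gamma$ has partition function and law
$$
Z(\tau,B)=\int_{\sigma\subseteq B}b(\sigma,\tau)\,d\sigma\in[1,\infty),\qquad
P_{\tau,B}(d\sigma)=\one_{\{\sigma\subseteq B\}}\frac{b(\sigma,\tau)}{Z(\tau,B)}\,d\sigma.
$$
Its \emph{one-point density} is
\begin{equation}\label{rho}
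\rho(x,\tau,B):=b(x,\tau)\,\frac{Z(\tau+x,B)}{Z(\tau,B)}=\int b(x,\tau+\sigma)\,P_{\tau,B}(d\sigma),
\end{equation}
where the second equality follows from \eqref{chain}. These two expressions give the two roles of $\rho$ described in the introduction.

\begin{lema}\label{thin}
Let $b$ be a finite rate, $\tau\in\Gamma$, and $A\subseteq B$ Borel subsets of $J$. Put
$$
B_y=B\setminus(A\cap[0,y]),\qquad p(y,\sigma)=\one_A(y)\,\rho(y,\tau+\sigma,B_y).
$$
Then $\xi[p]$ is distributed as the restriction to $A$ of a sample of $P_{\tau,B}$.
\end{lema}

\begin{proof}
Let $\omega\in\Gamma$. Sorting configurations by their leftmost point in $A$ gives
$$
Z(\omega,B_s)=Z(\omega,B\setminus A)+\int_s^L\one_A(y)\,b(y,\omega)\,Z(\omega+y,B_y)\,dy.
$$
So $y\mapsto\log Z(\omega,B_y)$ is absolutely continuous with derivative $-\one_A(y)\rho(y,\omega,B_y)$. That is, for $0\le s\le t\le L$ and with $B_L=B\setminus A$,
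\begin{equation}\label{void}
\exp\Bigl(-\int_s^t\one_A(y)\,\rho(y,\omega,B_y)\,dy\Bigr)=\frac{Z(\omega,B_t)}{Z(\omega,B_s)}.
\end{equation}

The set $\xi[p]$ is almost surely finite. It equals $\sigma=\{y_1<\dots<y_k\}\subseteq A$ exactly when $\sigma$ is the set of abscissae of the points of $\Pi$ below the graph of $y\mapsto p(y,\sigma_{<y})$. By the Mecke formula, its density with respect to $d\sigma$ is therefore $\exp(-\int_J p(y,\sigma_{<y})\,dy)\prod_i p(y_i,\sigma_{<y_i})$. Put $y_0=0$, $y_{k+1}=L$ and $\tau_i=\tau+y_1+\dots+y_i$. By \eqref{void} and \eqref{rho} this density telescopes:
$$
\prod_{i=0}^k\frac{Z(\tau_i,B_{y_{i+1}})}{Z(\tau_i,B_{y_i})}\;
\prod_{i=1}^k b(y_i,\tau_{i-1})\frac{Z(\tau_i,B_{y_i})}{Z(\tau_{i-1},B_{y_i})}
=b(\sigma,\tau)\,\frac{Z(\tau+\sigma,B\setminus A)}{Z(\tau,B)}.
$$
By \eqref{chain}, the right-hand side is the density of the marginal of $P_{\tau,B}$ on $A$.
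\end{proof}

In particular, $P_{\emptyset,J}$ is the law of $\xi[\hat b]$, where $\hat b$ is the rule
$$
\hat b(y,\sigma):=\rho\bigl(y,\sigma,(y,L)\bigr).
$$

\subsection{The contraction}

We come to the only estimate of the proof. A triple $(x,\tau,B)$ is called typical if $(x,\tau)$ is.

\begin{prop}\label{contract}
Let $b$ be a dilute rate, and let $b_n\tto b$ and $b_n'\tto b$ be finite rates with one-point densities $\rho_n$ and $\rho_n'$. Then $\delta_n:=|\rho_n-\rho_n'|$ tends to $0$ at every typical triple.
\end{prop}

\begin{proof}
Let $M$ bound both sequences of rates on typical pairs. By \eqref{rho} it also bounds $\rho_n$ and $\rho_n'$ on typical triples, so
$$
c:=\sup_{(x,\tau,B)\text{ typical}}\ \limsup_{n\to\infty}\frac{\delta_n(x,\tau,B)}{Q(x)}\le M.
$$
Fix a typical triple $(x,\tau,B)$. The set $A=B\cap U(x)$ has finite measure by \eqref{dilute}. Let $\xi_n$ and $\xi_n'$ be the thinnings that Lemma~\ref{thin} attaches to $\tau,A,B$ and the rates $b_n$ and $b_n'$. By \eqref{local}, the integrand in \eqref{rho} depends only on $\sigma\cap A$. This gives the recursion
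\begin{equation}\label{rec}
\rho_n(x,\tau,B)=\E\,b_n(x,\tau+\xi_n),\qquad\rho_n'(x,\tau,B)=\E\,b_n'(x,\tau+\xi_n').
\end{equation}

Let $Y$ be the set of abscissae of the points of $\Pi$ in $A\times[0,M]$. Almost surely $Y$ is finite and, by \eqref{typ}, we have $\tau+x+Y\in\cT$ and $\xi_n,\xi_n'\subseteq Y$. Thus $\max_{\sigma\subseteq Y}|b_n-b|(x,\tau+\sigma)\to0$ almost surely and boundedly, and likewise for $b_n'$. So we may replace $b_n$ and $b_n'$ by $b$ in \eqref{rec} at a cost $o(1)$. Since $0\le b\le z$ on typical pairs,
\begin{equation}\label{one}
\delta_n(x,\tau,B)\le z\,\PP(\xi_n\ne\xi_n')+o(1).
\end{equation}

At the leftmost point $(y,u)$ where the two thinnings disagree, they have the same past, and $u$ lies between their two thresholds. By the Mecke formula,
\begin{equation}\label{two}
\PP(\xi_n\ne\xi_n')\le\E\int_A\delta_n\bigl(y,\tau+(\xi_n)_{<y},B_y\bigr)\,dy
\le\E\int_A\max_{\sigma\subseteq Y}\delta_n(y,\tau+\sigma,B_y)\,dy.
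\end{equation}
Almost surely and for almost every $y$, the finitely many triples in this maximum are typical. Hence the maximum is at most $M$, and its upper limit is at most $c\,Q(y)$. From \eqref{one}, \eqref{two}, the reverse Fatou lemma and \eqref{dilute} we get
$$
\limsup_{n\to\infty}\delta_n(x,\tau,B)\le z\,c\int_{U(x)}Q(y)\,dy\le\alpha\,c\,Q(x).
$$
Therefore $c\le\alpha c$, and $c=0$.
\end{proof}

\begin{cor}\label{limit}
To each dilute rate $b$ one can attach a rule $b^*\le z$ so that:
\begin{enumerate}
\item[i.] If $b_n\tto b$ and the $b_n$ are finite rates, then $\hat b_n\tto b^*$.
\item[ii.] If $b_n\tto b$ and the $b_n$ are dilute rates, then $b_n^*\tto b^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Sequences as in (i) exist: take $\one_{\{x\le n\}}b(x,\tau)$. Proposition~\ref{contract}, applied to two subsequences of any one of them, shows that $\hat b_n$ is Cauchy at every typical pair. Applied to two different sequences, it shows that the limit depends only on $b$. Define $b^*$ as this limit on typical pairs and as $0$ elsewhere. The sequence just exhibited and \eqref{rho} show that $b^*\le z$.

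For (ii), fix a typical pair. By (i) we can choose $m_n\ge n$ so that the finite rate $a_n(x,\tau)=\one_{\{x\le m_n\}}b_n(x,\tau)$ satisfies $|\hat a_n-b_n^*|\le1/n$ at that pair. Since $a_n\tto b$, (i) gives $\hat a_n\to b^*$ there, and so $b_n^*\to b^*$ there.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first move the models to an interval, and then prove (a), (c) and (b), in this order.

\subsection{Transfer to an interval}

Let $J=[0,\nu^0(X))$. Every Borel probability measure on a complete separable metric space is a measurable image of Lebesgue measure on $[0,1]$ \cite[Lemma~3.22]{K}. Splitting $\nu^0$ into countably many finite pieces, we obtain a measurable map $\phi:J\to X$ that sends Lebesgue measure to $\nu^0$. By hypothesis (i), $\phi_\eps=D_\eps\circ\phi$ sends it to $\nu^\eps$. By hypothesis (iv), condition \eqref{dilute} holds with
$$
z=e^{-\Delta E},\qquad U(x)=\phi^{-1}(V(\phi x)),\qquad Q=q\circ\phi.
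$$
Here $0<z<\infty$ by (G4) and hypothesis (iii). We take
$$
\cT=\{\tau\in\Gamma:\ \phi(\tau+\sigma)\notin N\text{ for almost every }\sigma\}.
$$
This class is closed under the removal of points, because $N$ is closed under their addition. It contains $\emptyset$. Otherwise $\phi$ would map a unit Poisson process on some bounded part of $J$, and hence one on all of $J$, into $N$ with positive probability, contradicting $\pi^{\nu^0}(N)=0$. Measurability and the remaining property of $\cT$ follow from Fubini's theorem, since addition sends $d\sigma\,d\sigma'$ to $2^{|\sigma|}d\sigma$. Finally, $\phi\tau\notin N$ for every $\tau\in\cT$, because $d\sigma$ charges $\emptyset$.

Define
$$
b^\eps(x,\tau)=\exp\bigl(-\Delta E^\eps_{\phi_\eps\tau}(\phi_\eps x)\bigr).
$$
Hypotheses (iii) and (ii) give
\begin{equation}\label{hyp}
b^\eps\le z\ \text{ on typical pairs},\qquad b^\eps\tto b^0\ \text{ as }\eps\to0^+.
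\end{equation}

\subsection{Existence and uniqueness of the gas measures}

Fix $\eps\ge0$, volumes $\Lambda_n\nearrow S$, and a configuration $\eta$ of finite interaction range for $H^\eps$ (the empty configuration is one). Let $\zeta_n$ be the restriction of $\eta$ to $I^\eps(\Lambda_n\times G)\setminus(\Lambda_n\times G)$, which is finite. Put
$$
b_n(x,\tau)=\exp\bigl(-\Delta E^\eps_{\Lambda_n|\phi_\eps\tau+\zeta_n}(\phi_\eps x)\bigr)\quad\text{if }\phi_\eps x\in\Lambda_n\times G,
$$
and $b_n(x,\tau)=0$ otherwise. These functions are measurable by (G6) and bounded uniformly in $n$ by (G4). They satisfy \eqref{cocycle} by \eqref{swap}. They satisfy \eqref{local} because $y\notin U(x)$ implies $\phi_\eps y\notin I^\eps(\phi_\eps x)$. By (G1) they are thus finite rates. By \eqref{leap}, (G2) and (G6),
$$
b_n(\sigma,\emptyset)=\exp\bigl(H^\eps_{\Lambda_n|\eta}(\emptyset)-H^\eps_{\Lambda_n|\eta}(\phi_\eps\sigma)\bigr)
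$$
if $\phi_\eps\sigma$ lies in $\Lambda_n\times G$, and $b_n(\sigma,\emptyset)=0$ otherwise. Lemma~\ref{thin} therefore shows that
\begin{equation}\label{kernel}
\phi_\eps\,\xi[\hat b_n]+\eta_{\Lambda_n^c}\quad\text{has law}\quad\mu^\eps_{\Lambda_n|\eta}.
\end{equation}

Fix $(x,\tau)$. For large $n$, the set $\Lambda_n\times G$ contains $\phi_\eps x$ and the finitely many particles of $\eta$ in $I^\eps(\phi_\eps x)$. The particles of $\zeta_n$ can then be deleted, one at a time, without changing $b_n(x,\tau)$. By (G3), $b_n\to b^\eps$ everywhere. So $b^\eps$ is a rate, and it is dilute by \eqref{hyp}. Set
$$
\xi^\eps=\xi[(b^\eps)^*],\qquad\cZ^\eps=\phi_\eps\,\xi^\eps,
$$
and let $\mu^\eps$ be the law of $\cZ^\eps$. It depends neither on $\eta$ nor on $(\Lambda_n)$.

Let $\Lambda$ be a volume. The set $C=\phi_\eps^{-1}(\Lambda\times G)$ has finite measure by (G1), so $\xi^\eps\cap C$ is almost surely finite. By Corollary~\ref{limit}(i) and Lemma~\ref{agree}, almost surely $\xi[\hat b_n]\cap C=\xi^\eps\cap C$ for large $n$. Also, $\eta_{\Lambda_n^c}$ has no particle in $\Lambda\times G$ for large $n$. Hence the configuration in \eqref{kernel} eventually coincides with $\cZ^\eps$ on $\Lambda\times G$. By bounded convergence, $\mu^\eps_{\Lambda_n|\eta}\to\mu^\eps$ locally. This proves (a).

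\subsection{The coupling}

All the $\cZ^\eps$ are functions of the same process $\Pi$. By \eqref{hyp} and Corollary~\ref{limit}(ii), $(b^\eps)^*\tto(b^0)^*$ along every sequence $\eps_n\to0$, and hence as $\eps\to0^+$. Let $K_1\subseteq K_2\subseteq\cdots$ be compact sets whose interiors cover $X$. Each $\phi^{-1}(K_j)$ has finite measure by (G1). By Lemma~\ref{agree}, almost surely for every $j$ the sets $\xi^\eps$ and $\xi^0$ agree on $\phi^{-1}(K_j)$ for all small $\eps$.

Given a relatively compact $B$, Definition~\ref{approx} provides $j$ with $D_\eps^{-1}(B)\subseteq K_j$ for all $\eps\le1$. So for all small $\eps$ the sets $\xi^\eps$ and $\xi^0$ agree on $\phi^{-1}(D_\eps^{-1}(B))=\phi_\eps^{-1}(B)$. Applying $\phi_\eps=D_\eps\circ\phi$ gives \eqref{couple}.

\subsection{Weak convergence}

Let $f:X\to\R$ be continuous with compact support $B$. By \eqref{couple}, $\int f\,d\cZ^\eps=\int f\circ D_\eps\,d\cZ^0$ for small $\eps$. With $j$ as above, the right-hand side is a sum over the finitely many particles of $\cZ^0$ in $K_j$. It tends to $\int f\,d\cZ^0$ because $D_\eps\gamma\to\gamma$ for every $\gamma$. Thus $\cZ^\eps\to\cZ^0$ vaguely, almost surely. This completes (c), and (b) follows by bounded convergence. \qed

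\subsection{Weaker hypotheses}

We never used that $N$ is a countable union of local events, and hypotheses (ii) and (iii) entered only through \eqref{hyp}. So $N$ may be any event that is closed under the addition of particles and is null for $\pi^{t\nu^0}$ for some $t>0$. In particular, $N$ may absorb the configurations that meet a given $\nu^0$-null set of particles. Likewise, $\Delta E$ may be any real constant for which (iv) holds and $\Delta E^\eps_{D_\eps\eta}(D_\eps\gamma)\ge\Delta E$ whenever $\eps\ge0$ and $\eta+\gamma\notin N$. The same proof therefore covers the more general version of the theorem given in \cite[Section~6.2]{FGS}.

\end{document}
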